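\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\rm\bf Definition}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Chains and square-zero matrices]{Chains and square-zero matrices \\ in Lagrangian contact geometry}
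\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma, Flood, Matveev and \v{Z}\'adn\'ik proved that chains and null-chains of an integrable Lagrangian contact structure are the projections of null-geodesics of its Fefferman space, and that chains are the geodesics of a Kropina metric.
We give a short proof of these results in all dimensions.
The Fefferman metric is one entry of the square of the Cartan connection matrix, while the curves are generated by matrices of square zero.
The first variation of energy therefore reduces to one trace of the curvature, whose vanishing we derive from the Bianchi identity.
The same trace yields the coordinate formula for the metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lagrangian contact (LC) structure on a manifold $M$ of dimension $2n+1$ is a splitting $\D=E\oplus F$ of a contact distribution into two Legendrian subbundles.
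It is called integrable if both $E$ and $F$ are involutive.
Like a CR structure, it has a normal Cartan connection, which singles out two families of curves: the chains, transverse to $\D$, and the null-chains, tangent to $\D$.
It also induces a conformal structure on the Fefferman space $\wt M$, a bundle over $M$ with one-dimensional fibers.

In CR geometry, the relation between chains and light rays is due to Fefferman \cite{Fef} and to Burns, Diederich and Shnider \cite{BDS}, who built the metric from the connection of Chern and Moser \cite{CM}.
Null-chains were studied by Koch \cite{Koch}, and Cheng, Marugame, Matveev and Montgomery \cite{CMMM} realized chains as Kropina geodesics.
There are direct constructions of the Fefferman metric, see \cite{Lee} and, for LC structures in dimension three, \cite{BW}.
If chains are then \emph{defined} by the metric, as in \cite{BW,CMMM}, it remains to compare them with the curves of the Cartan connection.
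The variational nature of the latter curves is also studied in \cite{MS} and, in dimension three, in \cite{KM}.

For integrable LC structures, the comparison is the main result of Ma, Flood, Matveev and \v{Z}\'adn\'ik \cite[Theorems 4.6 and 4.7]{MFMZ}.
They describe the curves in the homogeneous model by para-complex linear algebra and pass to the curved case by development.
This identifies chains and null-chains with projections of canonical curves of an induced conformal Cartan connection.
To see that the latter are geodesics of the metric, they invoke the theorem that the induced connection is normal, due to \v{C}ap and Gover \cite{CG} in the CR case and to Hammerl et al.\ \cite{HSSTZ} in the LC case.
The Fermat principle of \cite{CMMM} then gives the Kropina description.

In this article we prove the same two theorems without a conformal Cartan connection, its normality, or a description of curves in the model.
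We observe that the Fefferman metric is the lower left entry of $\om^2$, where $\om$ is the LC Cartan connection, and that chains and null-chains are generated by matrices $A$ with $A^2=0$.
Along such a curve, the first variation of energy consists of a total derivative, a commutator with $A^2$, and a curvature term.
The curvature term is shown to vanish in Proposition \ref{prop-trace}, by contracting the Bianchi identity.
The variation is computed in Lemma \ref{lem-flow}, and two elementary matrix operations show that all null-geodesics are accounted for.
This gives Theorem \ref{thm-main}, from which Theorem \ref{thm-Kropina} follows by factoring the metric.
Separately, in Section \ref{sec-explicit}, we recover the coordinate formula of \cite[Theorem 3.3]{MFMZ}.

Only the proofs are claimed to be new.
In particular, the statement of Proposition \ref{prop-trace} is contained in \cite[Section 3.8]{CZ}, and the last step in Section \ref{sec-Kropina} is a shortened form of the argument in \cite{CMMM}.
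From the theory of parabolic geometries we quote just one textbook fact, which is also the starting point of \cite{MFMZ}: the normal Cartan connection exists and, for integrable structures, has no torsion.

\section{LC structures and their Cartan curvature}

In Section \ref{sec-setting} we fix the notation and write out the normality condition; the reference for this material is \cite{CS}.
Section \ref{sec-trace} contains the only curvature computation that we need.

\subsection{The normal Cartan connection}\label{sec-setting}

Let $n\ge1$ and $N=n+1$.
Rows and columns of matrices are labelled by $0,1,\dots,n,N$.
We write $A^r_s$ for the entry of $A$ in row $r$ and column $s$, and $e_{rs}$ for the matrix units.
The indices $i,j,k$ run from $1$ to $n$ and are summed when repeated.
Let $G=SL(n+2,\R)$, and let $G_0\subset P\subset G$ be the subgroups of block diagonal and block upper triangular matrices, with blocks of sizes $1,n,1$.
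The Lie algebra $\p$ of $P$ is complemented in $\g$ by $\g_{-2}=\langle e_{N0}\rangle$ and $\g_{-1}=\langle e_{i0},e_{Ni}\rangle$.

Let $(\G\to M,\om)$ be a Cartan geometry of type $(G,P)$.
Its curvature $\Om=\dd\om+\om\wedge\om$ is horizontal and satisfies the Bianchi identity $\dd\Om=\Om\wedge\om-\om\wedge\Om$.
We put
\begin{align*}
\si=\om^N_0,\qquad \theta^i=\om^i_0,\qquad \pi_i=\om^N_i,\qquad \varpi=\om^0_0+\om^N_N .
\end{align*}
The forms $\si,\theta^i,\pi_i$ span the horizontal $1$-forms, and they are dual to the vector fields
\begin{align*}
T=\om^{-1}(e_{N0}),\qquad X_i=\om^{-1}(e_{i0}),\qquad Y^i=\om^{-1}(e_{Ni}).
\end{align*}
The spans of the $X_i$ and of the $Y^i$ project to $E$ and $F$, respectively.
For a differential form $\alpha$, we write $\Lambda\alpha=\alpha(X_k,Y^k,\dots)$.

The geometry is \emph{torsion-free} if $\Om$ has values in $\p$.
It is \emph{normal} if its curvature function, with values in $\wedge^2\p_+\otimes\g$, is annihilated by the Kostant codifferential
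\begin{align*}
\partial^*(Z\wedge Z'\otimes A)=Z\otimes[Z',A]-Z'\otimes[Z,A]-[Z,Z']\otimes A .
\end{align*}
The trace form identifies the basis $e_{0N},e_{0i},e_{iN}$ of $\p_+$ with $\si,\theta^i,\pi_i$, and the brackets in $\p_+$ are given by $[e_{0i},e_{jN}]=\delta_{ij}e_{0N}$.
Hence normality means that
\begin{align}\label{eq-normal}
[e_{0i},\iota_{X_i}\Om]+[e_{iN},\iota_{Y^i}\Om]+[e_{0N},\iota_T\Om]+(\Lambda\Om)\,\si=0 .
\end{align}

\begin{prop}[{\cite[Section 4.2.3]{CS}}]\label{prop-textbook}
Every LC structure is induced, at least locally, by a regular normal Cartan geometry of type $(G,P)$.
If the LC structure is integrable, this geometry is torsion-free.
\end{prop}

From now on, the LC structure is integrable and $(\G\to M,\om)$ is its normal Cartan geometry.

\subsection{A trace identity}\label{sec-trace}

\begin{prop}\label{prop-trace}
The $2$-form $\rho=\Om^0_0+\Om^N_N$ vanishes.
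\end{prop}

\begin{proof}
Put $\Phi^i_j=\Om^i_j-\delta^i_j\Om^0_0$, $\Psi^i_j=\Om^i_j-\delta^i_j\Om^N_N$ and $R=\Lambda\Om$.
Since $\Om$ is trace-free, $\Phi^i_i+\Psi^i_i=-(n+2)\rho$.
Since $\Om$ has values in $\p$, the entries $(0,j)$ and $(j,N)$ of \eqref{eq-normal} are
\begin{align}\label{eq-normal2}
\iota_{X_i}\Phi^i_j=-R^0_j\,\si,\qquad \iota_{Y^i}\Psi^j_i=R^j_N\,\si .
\end{align}
For the same reason, the entries $(i,0)$ and $(N,i)$ of the Bianchi identity, and the sum of its entries $(0,0)$ and $(N,N)$, are
\begin{align}\label{eq-Bianchi}
\Phi^i_j\wedge\theta^j+\Om^i_N\wedge\si=0,\qquad
\Psi^j_i\wedge\pi_j+\Om^0_i\wedge\si=0,\qquad
\dd\rho=\Om^0_i\wedge\theta^i-\Om^i_N\wedge\pi_i .
\end{align}
Insert $X_i$ into the first equation of \eqref{eq-Bianchi} and $Y^i$ into the second, and apply $\Lambda$ to the third.
Using \eqref{eq-normal2}, we get
\begin{align*}
\Phi^i_i&=\si\wedge\big(R^0_j\theta^j+\iota_{X_i}\Om^i_N\big),\\
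\Psi^i_i&=\si\wedge\big(\iota_{Y^i}\Om^0_i-R^j_N\pi_j\big),\\
\Lambda\dd\rho&=R^0_j\theta^j+\iota_{Y^i}\Om^0_i-R^j_N\pi_j+\iota_{X_i}\Om^i_N .
\end{align*}
Thus the horizontal $1$-form $\mu=\Lambda\dd\rho$ satisfies
\begin{align}\label{eq-rho}
-(n+2)\rho=\si\wedge\mu .
\end{align}
Now compute modulo $\si$, which is compatible with $\Lambda$.
The equation $\Om^N_0=0$ gives $\dd\si\equiv\theta^i\wedge\pi_i$.
Applying $\Lambda\dd$ to \eqref{eq-rho}, we obtain
\begin{align*}
-(n+2)\mu\equiv\Lambda(\theta^i\wedge\pi_i\wedge\mu)=n\mu-\mu(X_k)\theta^k-\mu(Y^k)\pi_k\equiv(n-1)\mu .
\end{align*}
Hence $\mu\equiv0$, and $\rho=0$ by \eqref{eq-rho}.
\end{proof}

\section{The Fefferman metric}

Here we recall the Fefferman space and express its conformal structure by squares of matrices.
The coordinate formula in Section \ref{sec-explicit} is not used in the rest of the article.

\subsection{General description}\label{sec-Feff}

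Consider $\R^{n+2}\oplus\R^{(n+2)*}$ with the $G$-invariant quadratic form $(v,\alpha)\mapsto-\alpha(v)$, and let $e_r$, $e^r$ be the standard dual bases.
The stabilizer of the null-line spanned by $(e_0,e^N)$ is the normal subgroup
\begin{align*}
Q=\{p\in P:\ p^0_0\,p^N_N=1\}
\end{align*}
of $P$, with Lie algebra $\q=\{A\in\p: A^0_0+A^N_N=0\}$.
The \emph{Fefferman space} is $\wt M=\G/Q$.
Each point of $\G$ identifies, via $\om$, the underlying tangent space of $\wt M$ with $\g/\q$.
The Fefferman conformal structure is the one obtained in this way from the conformal structure of the quadric of null-lines, see \cite[Sections 3.1 and 3.2]{MFMZ}.

A matrix $A\in\g$ moves $(e_0,e^N)$ with velocity $(Ae_0,-e^NA)$, whose square norm is $e^NA^2e_0$.
So the conformal structure is given by the quadratic form
\begin{align}\label{eq-q}
q(A)=(A^2)^N_0=yx+zw .
\end{align}
Here $z=A^N_0$, the column $x=(A^i_0)$, the row $y=(A^N_i)$ and $w=A^0_0+A^N_N$ are coordinates on $\g/\q$.
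In other words, for every local section $\chi$ of $\G\to\wt M$, the quadratic form $\wt g=q(\chi^*\om)$ is a metric in the conformal class.

The matrix $K=\operatorname{diag}(1,-\frac2n,\dots,-\frac2n,1)$ spans $\p/\q$, and $\om^{-1}(K)$ projects to a null vector field $\K$ spanning the vertical bundle of $\wt M\to M$.
Since $\frac12(AK+KA)^N_0=A^N_0$, we have
\begin{align}\label{eq-K}
\wt g(\K,\,\cdot\,)=\chi^*\si .
\end{align}

Let $\phi:U\to\G$ be a local section of $\G\to M$.
Then $\chi(m,s)=\phi(m)\exp(sK)$ is a section over an open subset of $\wt M$, which we identify with $U\times\R$; there $\K=\partial_s$.
We have $\chi^*\om=e^{-sK}(\phi^*\om)e^{sK}+K\dd s$, and conjugation by $e^{sK}$ preserves $q$ and $z$.
Omitting $\phi^*$ from the notation, we get
\begin{align}\label{eq-metric}
\wt g=g+2\si\,\dd s,\qquad g=\theta^i\pi_i+\si\varpi ,
\end{align}
where $g$ and $\si$ live on $U$ and the products are symmetric.

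\subsection{Coordinate formula}\label{sec-explicit}

\begin{prop}[{\cite[Theorem 3.3]{MFMZ}}]
Let $(x^i,u,p_i)$ be local coordinates on $M$ and let $\phi$ be a section for which $\si=\dd u-p_i\dd x^i$, $\theta^i=\dd x^i$ and $\pi_i=\dd p_i-f_{ij}\dd x^j$, where $f_{ij}=f_{ji}$.
Then the Fefferman metric is \eqref{eq-metric} with
\begin{align*}
\varpi=-\frac1{n+2}\left(\frac1{n+1}\frac{\partial^2f_{ij}}{\partial p_i\partial p_j}\,\si+2\frac{\partial f_{ij}}{\partial p_i}\,\theta^j\right).
\end{align*}
\end{prop}

\begin{proof}
We work on $U$, where $T,X_i,Y^i$ now denote the frame dual to $\si,\theta^i,\pi_i$; thus $Y^i=\partial/\partial p_i$.
Put $a^i_j=\om^i_j-\delta^i_j\om^0_0$ and $b^i_j=\om^i_j-\delta^i_j\om^N_N$, so that $a^i_i+b^i_i=-(n+2)\varpi$.
As $\dd\si=\theta^i\wedge\pi_i$, torsion-freeness reads
\begin{align*}
(\om^N_N-\om^0_0)\wedge\si=0,\qquad
a^i_j\wedge\theta^j+\om^i_N\wedge\si=0,\qquad
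b^j_i\wedge\pi_j+\om^0_i\wedge\si=\theta^j\wedge\dd f_{ij}.
\end{align*}
By the first equation, $a^i_i=b^i_i=-\frac{n+2}2\varpi$ on $\D$.
The second one, evaluated on $(Y^k,X_i)$, gives $a^i_i(Y^k)=0$.
The third one, evaluated on $(X_j,Y^i)$, gives $b^i_i(X_j)=\partial f_{ij}/\partial p_i$.
Hence $\varpi=h\si+h_j\theta^j$, where $h_j=-\frac2{n+2}\partial f_{ij}/\partial p_i$.

Evaluating the second equation on $(T,X_i)$ and the third on $(T,Y^i)$, and adding, we get $-(n+2)h=\om^i_N(X_i)+\om^0_i(Y^i)$.
Proposition \ref{prop-trace} says that $\dd\varpi=\theta^i\wedge\om^0_i+\om^i_N\wedge\pi_i$, so
\begin{align*}
-(n+2)h=\Lambda\dd\varpi=nh-\partial h_j/\partial p_j .
\end{align*}
Solving for $h$ gives the formula.
\end{proof}

\section{Canonical curves}

After recalling the curves in question, we relate them first to null-geodesics of $\wt M$ and then to Kropina geodesics.
We use two standard properties of null-geodesics: as unparametrized curves, they depend only on the conformal class, and each is determined by its tangent direction at one point.

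\subsection{Chains and null-chains}

\begin{definition}[{cf.\ \cite[Section 5.3]{CS}, \cite[Sections 4.1 and 4.2]{MFMZ}}]
Let $\gamma$ be an integral curve of the vector field $\om^{-1}(A)$ on $\G$, where $A\ne0$.
The projection of $\gamma$ to $M$ is a \emph{chain} if $A\in\g_{-2}$, and a \emph{null-chain} if $A\in\g_{-1}$ and $yx=0$.
In both cases we call $A$ a \emph{generator}.
\end{definition}

This includes the null-chains of type $E$ (where $y=0$) and of type $F$ (where $x=0$), as well as the generic ones.
As usual, we disregard parametrizations, and a curve counts as a chain or a null-chain if it is locally of this form.

Elements of $\g_{-2}$ have square zero, and $A^2=(yx)e_{N0}$ for $A\in\g_{-1}$.
Thus \emph{every generator satisfies} $A^2=0$.

\subsection{The Fefferman correspondence}

The first lemma starts from the variation formula familiar from Euler--Poincar\'e reduction on Lie groups, with a curvature term added.

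\begin{lemma}\label{lem-flow}
If $A$ is a generator or $A=K$, then every integral curve $\gamma$ of $\om^{-1}(A)$ projects to a null-geodesic $\wt c$ in $\wt M$.
\end{lemma}

\begin{proof}
The curve $\wt c$ is regular since $A\notin\q$, and null since $q(A)=0$.
Restricting to a short arc, choose a local section $\chi$ of $\G\to\wt M$ with $\chi\circ\wt c=\gamma$.
We show that $\wt c$ is stationary for the energy of the metric $\wt g=q(\chi^*\om)$.

Take a variation $\wt c_\varepsilon(t)$ with fixed endpoints and lift it to $\G$ by $\chi$.
Put $W=\om(\partial_t)$, $V=\om(\partial_\varepsilon)$ and $C=\Om(\partial_\varepsilon,\partial_t)$.
The energy is $\int(W^2)^N_0\,\dd t$, and the definition of the curvature gives $\partial_\varepsilon W=\dot V+[W,V]+C$.
At $\varepsilon=0$ the matrix $W$ equals the constant $A$, so
\begin{align}\label{eq-variation}
\partial_\varepsilon(W^2)=\frac{\dd}{\dd t}(AV+VA)+[A^2,V]+(AC+CA).
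\end{align}
Consider the entry $(N,0)$ of each term.
The first term integrates to zero, as $V$ vanishes at the endpoints.
The second contributes nothing, because $A^2$ is either zero or diagonal with equal first and last entries.
Finally, $C\in\p$, so
\begin{align*}
(AC+CA)^N_0=A^N_0\,(C^0_0+C^N_N),
\end{align*}
which vanishes by Proposition \ref{prop-trace}.
\end{proof}

\begin{lemma}\label{lem-orbit}
Every null element of $\g/\q$ outside $\p/\q$ is conjugate under $Q$ to the class of a generator.
\end{lemma}

\begin{proof}
For $p=I+\alpha_ie_{0i}\in Q$ and $p=I+\beta^ie_{iN}\in Q$, the map $A\mapsto p^{-1}Ap$ sends $(z,x,y,w)$ to
\begin{align*}
(z,\ x,\ y+z\alpha,\ w-\alpha x)\qquad\text{and}\qquad(z,\ x-z\beta,\ y,\ w+y\beta),
\end{align*}
respectively.
If $z\ne0$, we can make $x=y=0$, and then $w=0$ by nullity.
If $z=0$, then $yx=0$ and $(x,y)\ne(0,0)$, so we can make $w=0$.
\end{proof}

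By Lemma \ref{lem-flow} with $A=K$, the components of the fibers of $\wt M\to M$ are null-geodesics.
They project to points.
By uniqueness, all other null-geodesics are nowhere tangent to $\K$; we call them \emph{non-vertical}.

\begin{theorem}[{\cite[Theorem 4.6]{MFMZ}}]\label{thm-main}
Let $M$ carry an integrable LC structure and let $\wt M$ be its Fefferman space.
\begin{enumerate}[(a)]
\item The chains are exactly the projections of the null-geodesics of $\wt M$ that are not perpendicular to $\K$.
\item The null-chains are exactly the projections of the non-vertical null-geodesics of $\wt M$ that are perpendicular to $\K$.
\end{enumerate}
In both cases, the null-geodesic can be chosen through any point of $\wt M$ over a given point of the curve.
\end{theorem}

\begin{proof}
Let $\gamma$ be an integral curve of $\om^{-1}(A)$, where $A$ is a generator.
By Lemma \ref{lem-flow}, it projects to a null-geodesic, which is non-vertical since $A\notin\p$.
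By \eqref{eq-K}, this geodesic is nowhere perpendicular to $\K$ if $A\in\g_{-2}$, and everywhere perpendicular to $\K$ if $A\in\g_{-1}$.
For $p\in G_0$, the curve $\gamma p$ has the same projection to $M$ and the generator $p^{-1}Ap$.
Since $G_0$ maps onto $P/Q$, this proves the last assertion as well.

Conversely, let $\wt c$ be a non-vertical null-geodesic and fix $t_0$.
By Lemma \ref{lem-orbit}, there is a point of $\G$ over $\wt c(t_0)$ at which the velocity of $\wt c$ is represented by a generator $A$.
The integral curve of $\om^{-1}(A)$ through this point projects to a null-geodesic with the same initial velocity, hence to $\wt c$ near $t_0$, up to parametrization.
So near $t_0$ the projection of $\wt c$ is a chain or a null-chain, according as $\wt c$ is not or is perpendicular to $\K$.
This alternative is locally constant in $t_0$, hence constant.
\end{proof}

\begin{remark}
Normality enters Lemma \ref{lem-flow} only through the term $A^N_0\,\rho$, which is absent for $A\in\g_{-1}$.
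Thus part (b) holds for every torsion-free Cartan geometry of type $(G,P)$, and part (a) for every such geometry with $\rho=0$.
\end{remark}

\subsection{Kropina metrics}\label{sec-Kropina}

For a local section $\psi:U\to\wt M$, the \emph{Kropina metric} is the function
\begin{align*}
F_\psi(v)=\frac{\wt g(\psi_*v,\psi_*v)}{\wt g(\K,\psi_*v)},\qquad v\in TU\setminus\D .
\end{align*}
It does not depend on the metric $\wt g$ in the conformal class.
Its \emph{geodesics} are the curves $c$ transverse to $\D$ that are stationary for $\int F_\psi(\dot c)\,\dd t$ under variations with fixed endpoints.
This condition is local and, as $F_\psi$ is homogeneous of degree one, independent of the parametrization.

\begin{theorem}[{\cite[Theorem 4.7]{MFMZ}}]\label{thm-Kropina}
For an integrable LC structure and any local section $\psi:U\to\wt M$, the chains in $U$ are exactly the geodesics of $F_\psi$.
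\end{theorem}

\begin{proof}
We prove the required case of the Fermat principle \cite[Theorem 2.1]{CMMM} directly.
Shrinking $U$, lift $\psi$ to a section $\phi$ of $\G$ and use the metric \eqref{eq-metric} on $U\times\R$.
Then $F_\psi=g/\si$, and the energy of a curve $(c,s)$ with $c$ transverse to $\D$ is
\begin{align*}
\int\si(\dot c)\,\big(F_\psi(\dot c)+2\dot s\big)\,\dd t .
\end{align*}
The curve is null if and only if the second factor vanishes.
At a null curve, the first variation of energy is therefore
\begin{align*}
\int\si(\dot c)\,\Big(\delta\big(F_\psi(\dot c)\big)+2\frac{\dd}{\dd t}\delta s\Big)\,\dd t .
\end{align*}
It vanishes for all variations of $s$ if and only if $\si(\dot c)$ is constant.
In that case, it vanishes for all variations of $c$ if and only if $c$ is a geodesic of $F_\psi$.

Every transverse curve $c$ can be parametrized so that $\si(\dot c)$ is constant, and then lifted to a null curve by solving $2\dot s=-F_\psi(\dot c)$.
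Hence the geodesics of $F_\psi$ are exactly the projections of the null-geodesics in $U\times\R$ that are not perpendicular to $\K$.
By Theorem \ref{thm-main}, including its last assertion, these are the chains.
\end{proof}

\end{document}
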